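\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\J{{\mathcal J}}
\def\P{{\mathcal P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\Hc{{\mathcal H}}
\def\E{{\mathrm E}}
\def\bH{{\bf H}}
\def\bW{{\bf W}}
\def\bl{{\boldsymbol\lambda}}
\def\bp{{\boldsymbol\varphi}}

\begin{document}

\title{Extreme Eigenvalues of Two Correlated Wishart Matrices:\\ An Elementary Derivation of the Joint Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lopez-Martinez, Martos-Naya, Paris and Goldsmith that the joint cdf of the largest eigenvalues of two correlated central complex Wishart (CW) matrices is a determinant whose entries are finite sums of Marcum $Q$-functions. The same proof covers the smallest eigenvalues. The determinant comes from comparing degrees of polynomials, with no use of the non-central Wishart distribution, of integrals over the unitary group or of stochastic calculus. Its entries are summed by asking which of two shifted Poisson variables is larger, with no use of contour integrals or hypergeometric functions. The result holds for all matrix sizes, and the five nested formulas that originally described the entries are replaced by two double sums with nonnegative terms.
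\end{abstract}

\section{Introduction}

\subsection{Related work}
The eigenvalues of a CW matrix are the power gains of the parallel channels of a multiple-input multiple-output (MIMO) link under Rayleigh fading \cite{Telatar}. For a single observation of the channel, their joint pdf \cite{James} and the distributions of the two extreme ones \cite{Khatri} have been known since 1964.

Describing how fast these gains change requires two correlated observations. The joint pdf of all the eigenvalues of two correlated CW matrices was obtained in \cite{Smith,Kuo}. It can also be read from the description of the eigenvalues as non-colliding squared Bessel processes \cite{Konig}. For the extreme eigenvalues, Kongara \emph{et al.} found in 2009 a determinant whose entries are infinite series of products of incomplete gamma functions (see the account in \cite[Sec.~I-A]{LMPG}). Series of this type go back to Kibble's bivariate gamma distribution \cite{Kibble}.

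A finite expression was reached by Lopez-Martinez, Martos-Naya, Paris and Goldsmith \cite{LMPG}, and theirs is the only complete proof of it that we know. It has two stages. The first averages the extreme eigenvalue distributions of a non-central CW matrix \cite{Jin}, and yields a determinant of incomplete integrals of Nuttall $Q$-functions. The second evaluates these integrals. It reduces Nuttall functions to Marcum and Bessel functions \cite{Simon}, extends a contour integration from \cite{Nakagami} to reach the hypergeometric function $\Phi_3$, and converts $\Phi_3$ back into Marcum functions by the main theorem of \cite{Morales}. Closed forms for related bivariate gamma cdfs appear in \cite{Ermolova}.

\subsection{Contributions}
We prove the three theorems of \cite{LMPG} again, replacing each stage by an elementary argument.
\begin{enumerate}
\item Averaging over the second channel matrix is a symmetric operation that does not raise the degree of a polynomial. It is therefore diagonal on orthogonal polynomials, and these are determined by the law of \emph{one} central CW matrix. This reduces the matrix problem to that of a channel with a single row.
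\item Each entry of the resulting determinant is a weighted sum of probabilities that two shifted Poisson variables both lie below a common level. Splitting according to which one is larger sums the series.
\end{enumerate}

Several of the ideas are classical. Diagonalizing by degree and symmetry is a standard device for Lancaster distributions and reversible Markov operators \cite{Lancaster,Diaconis,Bakry}. The polynomials that arise are the multivariate Laguerre polynomials \cite{Baker}, and their eigenfunction property for real Gaussian matrices was proved by means of zonal polynomials in \cite{Notarnicola}. The link between the non-central chi-squared law and a difference of Poisson variables is in \cite{Johnson}. Our contribution is the proof assembled from these ideas, and the formula for the entries that it produces.

Section \ref{Analysis} states the results and the textbook facts on which they rest. Section \ref{Application} specializes them to some MIMO settings, and Section \ref{Conclusions} concludes. All proofs are in the appendices.

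\section{Statistical analysis}
\label{Analysis}

\subsection{Notation and preliminaries}
Bold letters denote vectors and matrices, and ${}^{\Hc}$ is the conjugate transpose. We write $\E\{Z;\mathcal E\}$ for the expectation of $Z$ times the indicator of the event $\mathcal E$. The upper incomplete gamma function is $\Gamma(\cdot,\cdot)$, and $I_k$ is the modified Bessel function of the first kind. For a channel with $N_T$ transmit and $N_R$ receive antennas, set
\begin{equation}
s=\min(N_R,N_T),\qquad t=\max(N_R,N_T),\qquad k=t-s,\qquad d=\tfrac{s(s-1)}{2}.
\end{equation}
Finally, $\mu$ is the gamma distribution on $(0,\infty)$ given by
\begin{equation}
\mu(dx)=\frac{x^k e^{-x/\sigma^2}}{k!\,\sigma^{2k+2}}\,dx .
\end{equation}

\subsection{Definitions}

\begin{definition}
\textit{The Nuttall $Q$-function is}
\begin{equation}
\label{nuttall}
Q_{m,n}(a,b)=\int_b^\infty w^m e^{-(w^2+a^2)/2}I_n(aw)\,dw .
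\end{equation}
\textit{The Marcum $Q$-function of integer order $\nu\ge1$ is $Q_\nu(a,b)=a^{1-\nu}Q_{\nu,\nu-1}(a,b)$, extended by continuity to $a=0$. For $\nu\le0$ it is $Q_\nu(a,b)=1-Q_{1-\nu}(b,a)$, as in \cite{LMPG}.}
\end{definition}

\begin{definition}
\label{defJ}
\textit{For integers $k,c\ge0$ and $j\ge1$, and real numbers $\alpha>0$, $u\ge0$, $\beta$ and $\gamma$, the incomplete integral of the Nuttall $Q$-function is}
\begin{equation}
\J^{\alpha,\beta,\gamma}_{k,c,j}(u)=\int_u^\infty z^{2j+k-1}e^{-\alpha z^2}Q_{2c+k+1,k}(\gamma z,\beta)\,dz .
\end{equation}
\end{definition}

We use four textbook facts. None of them involves a pair of correlated matrices.

\begin{proposition}[\cite{James}]
\label{pW}
\textit{Let $\bH$ be $s\times t$ with i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries. The eigenvalues of $\bH\bH^\Hc$, in random order, have a density with respect to $\mu^{\otimes s}$ proportional to $\prod_{i<j}(x_i-x_j)^2$.}
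\end{proposition}

\begin{proposition}[Andr\'eief, see \cite{Forrester}]
\label{pA}
\textit{For $f_1,\dots,f_s,g_1,\dots,g_s\in L^2(\mu)$,}
\begin{equation}
\frac1{s!}\int\det[f_i(x_j)]\,\det[g_i(x_j)]\,d\mu^{\otimes s}=\det\Big[\int f_ig_j\,d\mu\Big].
\end{equation}
\end{proposition}

\begin{proposition}[{\cite[Secs. 5.1, 5.7]{Szego}}]
\label{pL}
\textit{The orthonormal (Laguerre) polynomials $\ell_0,\ell_1,\dots$ of $\mu$ are complete in $L^2(\mu)$. The leading coefficient of $\ell_n$ has square $\sigma^{-4n}k!/(n!\,(n+k)!)$.}
\end{proposition}

\begin{proposition}[\cite{SimonBook}]
\label{pR}
\textit{If a vector in $\mathbb C^{k+1}$ has i.i.d. $\mathcal{CN}(0,2)$ entries and is shifted by a fixed vector of norm $a>0$, then its norm has the pdf $a^{-k}w^{k+1}e^{-(w^2+a^2)/2}I_k(aw)$, $w>0$.}
\end{proposition}

\subsection{Problem Statement}
Let $\bH_1$ and ${\bf\Xi}$ be independent $N_R\times N_T$ matrices with i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, and let
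\begin{equation}
\label{model}
\bH_2=\rho\,\bH_1+\sqrt{1-\rho^2}\;{\bf\Xi},\qquad 0<\rho<1 .
\end{equation}
A negative or complex coefficient with $0<|\rho|<1$ reduces to this case by absorbing its phase into $\bH_1$. The values $|\rho|=0$ and $|\rho|=1$ give independent and identical spectra, and the constants of \cite{LMPG} are not defined there. After taking conjugate transposes if necessary, we may assume that the matrices are $s\times t$. Put
\begin{equation}
r=\rho^2,\qquad \kappa=\frac{1}{(1-r)\sigma^2},\qquad \varepsilon=\kappa r .
\end{equation}
The CW matrices $\bW_1=\bH_1\bH_1^\Hc$ and $\bW_2=\bH_2\bH_2^\Hc$ have eigenvalues $\bl=(\lambda_1\ge\dots\ge\lambda_s)$ and $\bp=(\varphi_1\ge\dots\ge\varphi_s)$. We seek the laws of $(\lambda_1,\varphi_1)$ and $(\lambda_s,\varphi_s)$.

We also need the model (\ref{model}) for matrices of size $1\times(k+1)$. We call these two row vectors ${\bf h}_1,{\bf h}_2$ and set
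\begin{equation}
X=\|{\bf h}_1\|^2,\qquad Y=\|{\bf h}_2\|^2 .
\end{equation}
Both $X$ and $Y$ have law $\mu$.

\subsection{Main Results}
The first two statements are Theorems 1 and 2 of \cite{LMPG}. They share the constant
\begin{equation}
\label{C}
C=(-1)^d\,2^s\sigma^{-2ts}\,\varepsilon^{s(s-t)/2}\prod_{i=1}^s\frac{\varepsilon^{1-i}}{(s-i)!\,(t-i)!}
\end{equation}
and the $s\times s$ matrix $\tilde{\bf\Upsilon}(\lambda,\varphi)$ with entries
\begin{equation}
\label{Ups}
\tilde\Upsilon_{i,j}(\lambda,\varphi)=2^{(2i-s-t)/2}\,\J^{\sigma^{-2},\sqrt{2\kappa\varphi},\sqrt{2\varepsilon}}_{t-s,\,s-i,\,j}\big(\sqrt\lambda\big).
\end{equation}

\begin{theorem}
\label{T1}
\textit{For all $\lambda,\varphi\ge0$, the largest eigenvalues satisfy}
\begin{equation}
\Pr\{\lambda_1\le\lambda,\ \varphi_1\le\varphi\}=C\det\Big[\tilde{\bf\Upsilon}(0,0)-\tilde{\bf\Upsilon}(0,\varphi)-\tilde{\bf\Upsilon}(\lambda,0)+\tilde{\bf\Upsilon}(\lambda,\varphi)\Big].
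\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppB}.
\end{IEEEproof}

\begin{theorem}
\label{T2}
\textit{For all $\lambda,\varphi\ge0$, the smallest eigenvalues satisfy}
\begin{equation}
\Pr\{\lambda_s>\lambda,\ \varphi_s>\varphi\}=C\det\tilde{\bf\Upsilon}(\lambda,\varphi).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppB}.
\end{IEEEproof}

The next theorem makes both determinants finite expressions. It evaluates the same integral as Theorem 3 of \cite{LMPG}, by a shorter formula that takes the place of the one printed there.

\begin{theorem}
\label{T3}
\textit{With the parameters of Definition \ref{defJ}, let $\delta=\alpha+\gamma^2/2$ and $\theta=\gamma^2/(2\delta)\in[0,1)$. Then}
\begin{equation}
\label{Jclosed}
\J^{\alpha,\beta,\gamma}_{k,c,j}(u)=\frac{2^{c-1}\gamma^k}{\delta^{k+j}}\Big\{\Lambda^{1}_{j-1,c}\big(\delta u^2,\tfrac{\beta^2}{2}\big)+\Lambda^{0}_{c,j-1}\big(\tfrac{\beta^2}{2},\delta u^2\big)\Big\},
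\end{equation}
\textit{where}
\begin{align}
\label{Lam}
\Lambda^{\eta}_{p,q}(x,y)&=e^{-(1-\theta)x}\sum_{h=0}^{q}b_h\sum_{i=0}^{k+p+h}\frac{((1-\theta)x)^i}{i!}\,Q_{i+q-p+\eta}\big(\sqrt{2\theta x},\sqrt{2y}\big),\\
\label{bh}
b_h&=\binom qh\frac{(k+q)!\,(k+p+h)!}{(k+h)!}\,\frac{\theta^h}{(1-\theta)^{k+p+h+1}} .
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppC}.
\end{IEEEproof}

For the entries (\ref{Ups}), the parameters become $\delta=\kappa$, $\theta=r$, $\delta u^2=\kappa\lambda$ and $\beta^2/2=\kappa\varphi$.

Theorems \ref{T1} and \ref{T2} are special cases of the following reduction to a single row. The identity itself could be deduced from the joint pdf in \cite{Smith,Kuo}, but our proof does not use that pdf.

\begin{theorem}
\label{T4}
\textit{For Borel sets $\A,\B\subset[0,\infty)$,}
\begin{equation}
\label{reduction}
\Pr\{\lambda_i\in\A,\ \varphi_i\in\B\text{ for all }i\}=C_0\det\Big[\E\{X^{j-1}Y^{i-1};\,X\in\A,\,Y\in\B\}\Big]_{i,j=1}^s,
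\end{equation}
\textit{where $C_0=(r\sigma^4)^{-d}\prod_{n=0}^{s-1}k!/(n!\,(n+k)!)$.}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppA}.
\end{IEEEproof}

\section{Application to MIMO Systems}
\label{Application}

\subsection{One receive antenna}
For $N_R=1$, $N_T=m$ and $\sigma=1$, Theorems \ref{T2} and \ref{T3} give the joint ccdf of two squared Nakagami-$m$ envelopes as a single sum:
\begin{equation}
\Pr\{X>\lambda,Y>\varphi\}=\sum_{i=0}^{m-1}\bigg\{\frac{e^{-\lambda}\lambda^i}{i!}\,Q_{i+1}\big(\sqrt{2\varepsilon\lambda},\sqrt{2\kappa\varphi}\big)+\frac{e^{-\varphi}\varphi^i}{i!}\,Q_{i}\big(\sqrt{2\varepsilon\varphi},\sqrt{2\kappa\lambda}\big)\bigg\}.
\end{equation}
The corresponding expression in \cite[Cor.~1]{Morales} contains a triple sum. Setting $\varphi=0$ returns the gamma tail, and setting $m=1$ returns the classical bivariate Rayleigh formula \cite[Cor.~2]{Morales}.

\subsection{Outage statistics}
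The double outage probability, level crossing rate and average fade duration of \cite[Sec.~III]{LMPG} depend only on the distributions in Theorems \ref{T1} and \ref{T2}, so they can be evaluated with (\ref{Jclosed}). Mixed events need no new argument. For instance, taking $\A=[0,\lambda]$ and $\B=(\varphi,\infty)$ in Appendix \ref{AppB} gives the probability that every parallel channel is in outage at the first instant and none is at the second:
\begin{equation}
\Pr\{\lambda_1\le\lambda,\ \varphi_s>\varphi\}=C\det\big[\tilde{\bf\Upsilon}(0,\varphi)-\tilde{\bf\Upsilon}(\lambda,\varphi)\big].
\end{equation}

\section{Conclusions}
\label{Conclusions}
The closed-form joint distributions of \cite{LMPG} follow from the eigenvalue density of one central CW matrix and from elementary properties of polynomials and Poisson variables. The determinant appears because the orthogonal polynomials of the matrix model are determinants of those of the single-row model. Marcum $Q$-functions appear because they are the probabilities that one Poisson variable exceeds a shift of another. Each integral $\J$ needs at most $2(k+c+j)$ of them.

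\appendices

\section{Reduction to a single row}
\label{AppA}

Let $\P_n$ be the space of real symmetric polynomials in $s$ variables of total degree at most $n$, with $\P_{-1}=\{0\}$. We use the inner product $\langle F,G\rangle=\E\{F(\bl)G(\bl)\}$.

\begin{lemma}
\label{L1}
\textit{If $F\in\P_n$ is orthogonal to $\P_{n-1}$, then $\E\{F(\bp)\mid\bH_1\}=r^nF(\bl)$.}
\end{lemma}

\begin{IEEEproof}
Regard $G\in\P_n$ as a function of an $s\times t$ matrix $\bH$, by evaluating it at the eigenvalues of $\bH\bH^\Hc$. Writing $G$ in terms of the traces of powers of $\bH\bH^\Hc$ shows that it is a polynomial of degree at most $2n$ in the real and imaginary parts of the entries of $\bH$. Define
\begin{equation}
(TG)(\bH)=\E\big\{G\big(\rho\bH+\sqrt{1-r}\;{\bf\Xi}\big)\big\}.
\end{equation}
This operation multiplies each monomial of degree $2n$ by $\rho^{2n}=r^n$ and adds terms of lower degree. Hence $TG-r^nG$ has degree less than $2n$.

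The polynomial $TG-r^nG$ is unchanged when $\bH$ is multiplied on either side by a unitary matrix, because the law of ${\bf\Xi}$ is. By the singular value decomposition, it is determined by its values at $\bH=[\,\mathrm{diag}(z_1,\dots,z_s)\ \ {\bf 0}\,]$ with real $z_i$. By the same invariance, it is there symmetric in the $z_i$ and even in each of them. So it is a symmetric polynomial of degree less than $n$ in the eigenvalues $z_i^2$, that is,
\begin{equation}
\label{triangular}
(T-r^n)\,\P_n\subset\P_{n-1}\qquad\text{for every }n\ge0 .
\end{equation}
In particular, $T$ maps each $\P_n$ into itself.

The Gaussian pairs $(\bH_1,\bH_2)$ and $(\bH_2,\bH_1)$ have the same law, so $\langle TF,G\rangle=\E\{F(\bp)G(\bl)\}=\langle F,TG\rangle$. Let $D=(T-r^n)F$. By (\ref{triangular}), both $D$ and $(T-r^n)D$ lie in $\P_{n-1}$. Therefore $\langle D,D\rangle=\langle F,(T-r^n)D\rangle=0$, and $D=0$.
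\end{IEEEproof}

The lemma holds for matrices of any size. For size $1\times(k+1)$ and $F=\ell_n$, it gives
\begin{equation}
\label{scalar}
\E\{\ell_m(X)\ell_n(Y)\}=r^n\,{\bf 1}_{m=n}.
\end{equation}

We now prove Theorem \ref{T4}. To an $s$-tuple ${\bf f}=(f_1,\dots,f_s)$ of functions in $L^2(\mu)$, attach the symmetric function
\begin{equation}
\Psi_{\bf f}(x_1,\dots,x_s)=\frac{\det[f_i(x_j)]}{\det[\ell_{i-1}(x_j)]}.
\end{equation}
The denominator is a nonzero multiple of the Vandermonde determinant, which has degree $d$. By Propositions \ref{pW} and \ref{pA}, its square divided by $s!$ is the density of the randomly ordered eigenvalues with respect to $\mu^{\otimes s}$. Proposition \ref{pA} then gives
\begin{equation}
\label{onetime}
\E\{\Psi_{\bf f}(\bl)\Psi_{\bf g}(\bl)\}=\det\Big[\int f_ig_j\,d\mu\Big].
\end{equation}
We claim that the analogous identity for two matrices is
\begin{equation}
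\label{twotime}
\E\{\Psi_{\bf f}(\bl)\Psi_{\bf g}(\bp)\}=r^{-d}\det\big[\E\{f_i(X)g_j(Y)\}\big].
\end{equation}

Both sides of (\ref{twotime}) are multilinear and alternating in ${\bf f}$ and in ${\bf g}$. By the Cauchy--Schwarz inequality and (\ref{onetime}), both are bounded by a constant times $\prod_i\|f_i\|\,\|g_i\|$, with norms in $L^2(\mu)$. Since the $\ell_n$ are complete, it is enough to check (\ref{twotime}) for
\begin{equation}
{\bf f}=(\ell_{m_1},\dots,\ell_{m_s}),\qquad {\bf g}=(\ell_{n_1},\dots,\ell_{n_s}),
\end{equation}
where ${\bf m}$ and ${\bf n}$ are strictly increasing. Write $\Psi_{\bf m}$, $\Psi_{\bf n}$ for the corresponding functions, and $|{\bf n}|=n_1+\dots+n_s$.

An antisymmetric polynomial is divisible by the Vandermonde determinant, so $\Psi_{\bf n}\in\P_{|{\bf n}|-d}$. By (\ref{onetime}), the $\Psi_{\bf n}$ are orthonormal. Moreover, those with $|{\bf n}|-d\le N$ span $\P_N$. To see this, multiply $F\in\P_N$ by $\det[\ell_{i-1}(x_j)]$, expand the result in products $\ell_{n_1}(x_1)\cdots\ell_{n_s}(x_s)$ of degree at most $N+d$, and antisymmetrize.

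It follows that $\Psi_{\bf n}$ is orthogonal to $\P_{|{\bf n}|-d-1}$. By Lemma \ref{L1}, the left side of (\ref{twotime}) equals $r^{|{\bf n}|-d}\,{\bf 1}_{{\bf m}={\bf n}}$. By (\ref{scalar}), so does the right side. This proves (\ref{twotime}).

Finally, take $f_i=\ell_{i-1}{\bf 1}_\A$ and $g_i=\ell_{i-1}{\bf 1}_\B$. Then $\Psi_{\bf f}(\bl)=\prod_i{\bf 1}_\A(\lambda_i)$ and $\Psi_{\bf g}(\bp)=\prod_i{\bf 1}_\B(\varphi_i)$, so the left side of (\ref{twotime}) is the probability in (\ref{reduction}). On the right side, row and column operations replace each $\ell_n$ by its leading term. The leading coefficients in Proposition \ref{pL}, together with $r^{-d}$, produce $C_0$. \hfill$\blacksquare$

\section{Joint distributions of the extreme eigenvalues}
\label{AppB}

It remains to write the entries of (\ref{reduction}) in the notation (\ref{Ups}). Given ${\bf h}_1$, Proposition \ref{pR} applies to $\sqrt{2\kappa}\,{\bf h}_2$ with $a=\sqrt{2\varepsilon X}$. By (\ref{nuttall}),
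\begin{equation}
\E\{(2\kappa Y)^c\,{\bf 1}_{Y>\varphi}\mid{\bf h}_1\}=(2\varepsilon X)^{-k/2}\,Q_{2c+k+1,k}\big(\sqrt{2\varepsilon X},\sqrt{2\kappa\varphi}\big).
\end{equation}
Set $c=s-i$, multiply by $X^{j-1}$, and integrate against $\mu$ over $X>\lambda$ with the substitution $X=z^2$. Since $2^{-c-k/2}=2^{(2i-s-t)/2}$, we obtain
\begin{equation}
\label{entry}
\E\{X^{j-1}Y^{s-i};\,X>\lambda,\,Y>\varphi\}=C_1\,\kappa^{i-s}\,\tilde\Upsilon_{i,j}(\lambda,\varphi),\qquad C_1=\frac{2\,\varepsilon^{-k/2}}{k!\,\sigma^{2k+2}} .
\end{equation}
Reversing the rows in (\ref{reduction}) changes $Y^{i-1}$ into $Y^{s-i}$ and contributes the sign $(-1)^d$. The total constant is therefore
\begin{equation}
(-1)^d\,C_0\,C_1^s\,\kappa^{-d}=\frac{(-1)^d\,2^s\,\varepsilon^{-ks/2-d}\,\sigma^{-2s(k+1)-4d}}{\prod_{n=0}^{s-1}n!\,(n+k)!}=C,
\end{equation}
where we used $r\kappa=\varepsilon$ and $2s(k+1)+4d=2ts$.

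The choice $\A=(\lambda,\infty)$, $\B=(\varphi,\infty)$ proves Theorem \ref{T2}. For Theorem \ref{T1}, choose $\A=[0,\lambda]$, $\B=[0,\varphi]$, and apply (\ref{entry}) to the four terms of the almost sure identity
\begin{equation}
{\bf 1}_{X\le\lambda}\,{\bf 1}_{Y\le\varphi}=({\bf 1}_{X>0}-{\bf 1}_{X>\lambda})({\bf 1}_{Y>0}-{\bf 1}_{Y>\varphi}).
\end{equation}
\hfill$\blacksquare$

\section{Evaluation of $\J^{\alpha,\beta,\gamma}_{k,c,j}(u)$}
\label{AppC}

Insert $I_k(z)=\sum_{n\ge0}(z/2)^{2n+k}/(n!\,(n+k)!)$ into (\ref{nuttall}) and integrate term by term:
\begin{equation}
\label{series}
Q_{2c+k+1,k}(a,b)=2^ca^ke^{-a^2/2}\sum_{n\ge0}\frac{(a^2/2)^n\,\Gamma(n+k+c+1,b^2/2)}{n!\,(n+k)!}.
\end{equation}
The integrand is odd in $w$, so $b$ may be replaced by $|b|$. Apart from the factor $a^k$, all terms are then nonnegative, which justifies this interchange and those that follow.

Let $U$ and $V$ be independent Poisson variables with means $x$ and $y$. Repeated integration by parts gives $\Gamma(N+1,x)=N!\Pr\{U\le N\}$. With $c=0$ and $k=\nu-1$, equation (\ref{series}) thus reads
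\begin{equation}
\label{poisson}
Q_\nu\big(\sqrt{2x},\sqrt{2y}\big)=\Pr\{V<U+\nu\}
\end{equation}
for $\nu\ge1$. Taking complements extends (\ref{poisson}) to every integer $\nu$.

Now set $p=j-1$, $q=c$, $x=\delta u^2$ and $y=\beta^2/2$. Insert (\ref{series}) into Definition \ref{defJ} and use
\begin{equation}
\int_u^\infty z^{2(n+k+j)-1}e^{-\delta z^2}dz=\frac{\Gamma(n+k+j,x)}{2\,\delta^{n+k+j}} .
\end{equation}
This gives $\J^{\alpha,\beta,\gamma}_{k,c,j}(u)=2^{c-1}\gamma^k\delta^{-k-j}S$, where
\begin{equation}
\label{S}
S=\sum_{n\ge0}w_n\Pr\{U-p\le n+k,\ V-q\le n+k\},\qquad w_n=\theta^n\,\frac{(n+k+p)!\,(n+k+q)!}{n!\,(n+k)!}.
\end{equation}

If $V-q\le U-p$, the first inequality in (\ref{S}) implies the second. Otherwise, the second implies the first. Since $w_n$ is symmetric in $p$ and $q$, we get $S=S^1_{p,q}(x,y)+S^0_{q,p}(y,x)$, with
\begin{equation}
\label{Seta}
S^\eta_{p,q}(x,y)=\sum_{n\ge0}w_n\Pr\{U\le n+k+p,\ V<U+q-p+\eta\}.
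\end{equation}
It suffices to show that $S^\eta_{p,q}=\Lambda^\eta_{p,q}$.

Write $N=n+k+p$ and $l_h=k+p+h$. Vandermonde's convolution $\binom{n+k+q}{q}=\sum_h\binom nh\binom{k+q}{q-h}$ and the identity $\frac{N!}{n!}\binom nh=\frac{l_h!}{h!}\binom N{l_h}$ give
\begin{equation}
\label{mixture}
w_n=\sum_{h=0}^q b_h\binom{N}{l_h}\theta^{N-l_h}(1-\theta)^{l_h+1},
\end{equation}
with $b_h$ as in (\ref{bh}). Consider independent trials with success probability $1-\theta$, independent of $U$ and $V$. The factor multiplying $b_h$ in (\ref{mixture}) is the probability that success number $l_h+1$ occurs at trial $N+1$, and it vanishes for $0\le N<k+p$. For fixed $U$, its sum over $N\ge U$ is the probability that the first $U$ trials contain at most $l_h$ successes. If $U_1$ denotes the number of successes among those trials, (\ref{Seta}) becomes
\begin{equation}
S^\eta_{p,q}(x,y)=\sum_{h=0}^qb_h\Pr\{U_1\le l_h,\ V<U+q-p+\eta\}.
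\end{equation}

By Poisson thinning, $U_1$ and $U_2=U-U_1$ are independent Poisson variables with means $(1-\theta)x$ and $\theta x$. Given $U_1=i$, equation (\ref{poisson}) shows that the event $V<U_2+i+q-p+\eta$ has probability $Q_{i+q-p+\eta}(\sqrt{2\theta x},\sqrt{2y})$. Summing over $0\le i\le l_h$ yields (\ref{Lam}), and Theorem \ref{T3} follows. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, pp.~585--595, 1999.

\bibitem{James} A. T. James, ``Distributions of matrix variates and latent roots derived from normal samples,'' \emph{Ann. Math. Statist.}, vol.~35, pp.~475--501, 1964.

\bibitem{Khatri} C. G. Khatri, ``Distribution of the largest or the smallest characteristic root under null hypothesis concerning complex multivariate normal populations,'' \emph{Ann. Math. Statist.}, vol.~35, pp.~1807--1810, 1964.

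\bibitem{Smith} P. J. Smith and L. M. Garth, ``Distribution and characteristic functions for correlated complex Wishart matrices,'' \emph{J. Multivariate Anal.}, vol.~98, pp.~661--677, 2007.

\bibitem{Kuo} P.-H. Kuo, P. J. Smith, and L. M. Garth, ``Joint density for eigenvalues of two correlated complex Wishart matrices: Characterization of MIMO systems,'' \emph{IEEE Trans. Wireless Commun.}, vol.~6, no.~11, 2007.

\bibitem{Konig} W. K\"onig and N. O'Connell, ``Eigenvalues of the Laguerre process as non-colliding squared Bessel processes,'' \emph{Electron. Commun. Probab.}, vol.~6, pp.~107--114, 2001.

\bibitem{LMPG} F. J. Lopez-Martinez, E. Martos-Naya, J. F. Paris, and A. Goldsmith, ``Eigenvalue dynamics of a central Wishart matrix with application to MIMO systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015, arXiv:1406.5105.

\bibitem{Kibble} W. F. Kibble, ``A two-variate gamma type distribution,'' \emph{Sankhy\=a}, vol.~5, pp.~137--150, 1941.

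\bibitem{Jin} S. Jin, M. R. McKay, X. Gao, and I. B. Collings, ``MIMO multichannel beamforming: SER and outage using new eigenvalue distributions of complex noncentral Wishart matrices,'' \emph{IEEE Trans. Commun.}, vol.~56, no.~3, 2008.

\bibitem{Simon} M. K. Simon, ``The Nuttall $Q$ function---its relation to the Marcum $Q$ function and its application in digital communication performance evaluation,'' \emph{IEEE Trans. Commun.}, vol.~50, no.~11, 2002.

\bibitem{Nakagami} F. J. Lopez-Martinez, D. Morales-Jimenez, E. Martos-Naya, and J. F. Paris, ``On the bivariate Nakagami-$m$ cumulative distribution function: Closed-form expression and applications,'' \emph{IEEE Trans. Commun.}, vol.~61, no.~4, 2013, arXiv:1206.3965.

\bibitem{Morales} D. Morales-Jimenez, F. J. Lopez-Martinez, E. Martos-Naya, J. F. Paris, and A. Lozano, ``Connections between the generalized Marcum $Q$-function and a class of hypergeometric functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, 2014, arXiv:1303.5464.

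\bibitem{Ermolova} N. Y. Ermolova and O. Tirkkonen, ``Cumulative distribution function of bivariate gamma distribution with arbitrary parameters and applications,'' \emph{IEEE Commun. Lett.}, vol.~19, 2015.

\bibitem{Lancaster} H. O. Lancaster, ``The structure of bivariate distributions,'' \emph{Ann. Math. Statist.}, vol.~29, pp.~719--736, 1958.

\bibitem{Diaconis} P. Diaconis, K. Khare, and L. Saloff-Coste, ``Gibbs sampling, exponential families and orthogonal polynomials,'' \emph{Statist. Sci.}, vol.~23, pp.~151--178, 2008.

\bibitem{Bakry} D. Bakry, ``Symmetric diffusions with polynomial eigenvectors,'' arXiv:1403.7468, 2014.

\bibitem{Baker} T. H. Baker and P. J. Forrester, ``The Calogero--Sutherland model and generalized classical polynomials,'' \emph{Commun. Math. Phys.}, vol.~188, pp.~175--216, 1997.

\bibitem{Notarnicola} M. Notarnicola, ``Matrix Hermite polynomials, random determinants and the geometry of Gaussian fields,'' arXiv:2109.13749, 2021.

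\bibitem{Johnson} N. L. Johnson, ``On an extension of the connexion between Poisson and $\chi^2$ distributions,'' \emph{Biometrika}, vol.~46, pp.~352--363, 1959.

\bibitem{Forrester} P. J. Forrester, ``Meet Andr\'eief, Bordeaux 1886, and Andreev, Kharkov 1882--1883,'' \emph{Random Matrices Theory Appl.}, vol.~8, 2019.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. Providence, RI: Amer. Math. Soc., 1975.

\bibitem{SimonBook} M. K. Simon, \emph{Probability Distributions Involving Gaussian Random Variables}. Boston, MA: Kluwer, 2002.

\end{thebibliography}

\end{document}
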